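# A short proof of the solvability of the Neumann problem for $(-\Delta)^s$, $1<s<2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barrios, Montoro, Peral and Soria proved that their Neumann problem for $(-\Delta)^s$, $1<s<2$, with admissible data, is solvable exactly when the data annihilate the affine functions. The solution is then unique up to an affine function. We give a short proof based on one elementary estimate: the energy of $u$ controls, on all of $\mathbb R^N$, the difference between $u$ and its first-order Taylor polynomial at a well-chosen point of the domain. The theorem then follows from the Riesz representation theorem. The same estimate verifies the spectral hypothesis of the theorem for a larger class of data, with the sharp power rate of decay.

## 1. The theorem

Let $N\ge1$ and $s=1+\sigma$ with $0<\sigma<1$. Let $\Omega\subset\mathbb R^N$ be a nonempty bounded open set with Lipschitz boundary and outer normal $\nu$, and put $\Omega^c=\mathbb R^N\setminus\Omega$. The problem introduced in [1] is

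$$
\begin{cases}
(-\Delta)^s u=f&\text{in }\Omega,\\
-\operatorname{div}\big((-\Delta)^\sigma_\Omega\nabla u\big)=g_1&\text{in }\mathbb R^N\setminus\overline\Omega,\\
\big((-\Delta)^\sigma_{\Omega^c}\nabla u\big)\cdot\nu=g_2&\text{on }\partial\Omega,
\end{cases}
$$

where $(-\Delta)^\sigma_A$ is the regional fractional Laplacian of the set $A$. The theorem concerns the weak formulation of this problem, which we now recall. Functions are real-valued and are identified when they agree Lebesgue almost everywhere.

Let $Q=\mathbb R^{2N}\setminus(\Omega^c\times\Omega^c)$, and set

$$
D(u)^2=\iint_Q\frac{|\nabla u(x)-\nabla u(y)|^2}{|x-y|^{N+2\sigma}}\,dx\,dy,
\qquad
E=\{u\in W^{1,1}_{\rm loc}(\mathbb R^N):D(u)<\infty\}.
$$

Let $\mathcal P$ be the space of affine functions. The data are assumed to satisfy

$$
f\in L^2(\Omega),\qquad \int_{\Omega^c}(1+|x|^2)\,|g_1|\,dx<\infty,\qquad g_2\in L^2(\partial\Omega). \tag{A1}
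$$

Put $d\mu=(\chi_\Omega+|g_1|\chi_{\Omega^c})\,dx$, write $\|u\|_\mu^2=\int u^2\,d\mu$, and define

$$
H=\{u\in E:\|u\|_\mu<\infty\},\qquad
V=\Big\{v\in H:\int vp\,d\mu=0\ \text{ for all }p\in\mathcal P\Big\}.
$$

By (A1), $\mathcal P\subset H$. The second assumption is that, for some $\lambda>0$,

$$
\lambda\|v\|_\mu^2\le D(v)^2\qquad\text{for all }v\in V. \tag{A2}
$$

With $c_{N,\sigma}>0$ the normalizing constant of $(-\Delta)^\sigma$, let

$$
a(u,v)=\frac{c_{N,\sigma}}2\iint_Q\frac{(\nabla u(x)-\nabla u(y))\cdot(\nabla v(x)-\nabla v(y))}{|x-y|^{N+2\sigma}}\,dx\,dy,
$$

$$
L(v)=\int_\Omega fv\,dx+\int_{\Omega^c}g_1v\,dx+\int_{\partial\Omega}g_2v\,dS.
$$

The last integral is taken in the trace sense. We check below that $L$ is well defined on $H$. As in [1, Definition 4.1], a *weak solution* is a function $u\in H$ such that

$$
a(u,v)=L(v)\qquad\text{for all }v\in H. \tag{1}
$$

**Theorem.** *Assume (A1) and (A2). A weak solution exists if and only if $L(p)=0$ for all $p\in\mathcal P$. In that case it is unique up to the addition of an affine function.*

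This contains [1, Theorem 1.4] at full strength. The spaces $E$ and $H$ are called $\dot H^s(\Omega)$ and $H^s_{\mathcal N(g_1,g_2)}(\Omega)$ there. The hypotheses of [1] are that $\Omega$ is a bounded $C^{1,1}$ domain, that (A1) holds, and that $\lambda_1(g_1)>0$. Here $\lambda_1(g_1)$ is the infimum of $D(u)^2/\|u\|_\mu^2$ over the nonzero $u\in E$ with $\int up\,d\mu=0$ for all $p\in\mathcal P$. That class contains $V\setminus\{0\}$, so (A2) holds with $\lambda=\lambda_1(g_1)$.

## 2. Previous work and what is new

The theorem is due to Barrios, Montoro, Peral and Soria [1], and theirs is the only proof I know of. It has three parts.

1. Four auxiliary inequalities are proved on balls containing $\Omega$ (Lemmas 3.4 and 3.6, Corollaries 3.5 and 3.7).
2. These are used to show that $H$ is complete (Proposition 3.3). For a Cauchy sequence, separate limits are constructed for the functions in $L^2(\mu)$, for the gradients minus their means, for those means, and for the functions in $L^2_{\rm loc}$.
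3. An energy is minimized on the quotient $H/\mathcal P$, after two norms on it have been compared, and its Euler–Lagrange equation is derived (Theorem 4.4). Necessity and uniqueness are treated separately (Lemmas 4.5 and 4.6).

The hypothesis $\lambda_1(g_1)>0$ is verified in [1, Lemma 4.3] for compactly supported $g_1\in L^q$, $q>N/2$. That proof uses two nested compactness arguments.

For $0<s<1$ the Neumann problem was introduced and solved by Dipierro, Ros-Oton and Valdinoci [2]. General Hilbert space treatments are given in [3], [4] and [5]. They concern energies built from $u(x)-u(y)$. Applied to the components of $\nabla u$, they still leave $u$ itself to be recovered and estimated.

**What is new** is the proof. The lemma in Section 3 controls $u$ and $\nabla u$ together, on the whole space, by one change of variables. It replaces the four local inequalities and reduces completeness to one application of Fatou's lemma. Necessity, existence and uniqueness are then read off from a single equation.

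The proof of the theorem quotes no Poincaré inequality, Sobolev embedding or compactness theorem, and no result about fractional spaces. Beyond basic integration theory and mollification, it uses two standard results:

- the Riesz representation theorem in a Hilbert space;
- the boundedness of the trace $H^1(\Omega)\to L^2(\partial\Omega)$ for bounded Lipschitz $\Omega$ [6, §4.3], which is already needed to define $L$.

Section 4, which the theorem does not need, uses the lemma to extend [1, Lemma 4.3].

Several ingredients are classical or borrowed. The change of variables is the dilation proof of Hardy's inequality (see [7, Chapter IX] for that inequality). Taylor remainders in fractional Sobolev spaces on $\mathbb R^N$ are studied in [8], and identity (4) below is also used in [1]. Embedding a nonlocal energy space in a weighted space on $\mathbb R^N$ appears, for lower-order energies, in [3]. Solving on a complement of the kernel is the usual method for Neumann problems.

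## 3. The proof

Fix $\rho\ge1$ with $\Omega\subset B_\rho(0)$, and put

$$
w(x)=(\rho+|x|)^{-N-2s},\qquad
\|u\|_W^2=\int_{\mathbb R^N}\big(u^2+|\nabla u|^2\big)\,w\,dx .
$$

Let $W$ be the space of $u\in W^{1,1}_{\rm loc}(\mathbb R^N)$ with $\|u\|_W<\infty$. The weight has a positive lower bound on each bounded set, so $\|u\|_{H^1(\Omega)}\le C\|u\|_W$. For the same reason, weak derivatives pass to limits in $L^2(w\,dx)$, so $W$ is complete. Since $s>1$, we have $\mathcal P\subset W$.

**Lemma.** *For every $u\in E$ there is $p\in\mathcal P$ such that*

$$
\|u-p\|_W^2\le\frac{2}{|\Omega|}\,D(u)^2. \tag{2}
$$

*Consequently, with $C=C(N,s,\Omega,\rho)$,*

$$
\|u\|_W\le C\big(D(u)+\|u\|_{L^2(\Omega)}\big). \tag{3}
$$

*Proof.* Fix Borel representatives of $u$ and $\nabla u$. For almost every $y$,

$$
u(y+h)-u(y)=\int_0^1\nabla u(y+th)\cdot h\,dt\qquad\text{for a.e. }h\in\mathbb R^N. \tag{4}
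$$

Indeed, this holds for the mollifications of $u$, and both sides converge in $L^1_{\rm loc}(dy\,dh)$. Next, the function

$$
e(y)=\int_{\mathbb R^N}\frac{|\nabla u(y+h)-\nabla u(y)|^2}{|h|^{N+2\sigma}}\,dh
$$

satisfies $\int_\Omega e\,dy\le D(u)^2$, because $\mathbb R^N\times\Omega\subset Q$. We can therefore fix one point $y\in\Omega$ at which (4) holds and $e(y)\le D(u)^2/|\Omega|$.

Let $p(x)=u(y)+\nabla u(y)\cdot(x-y)$ and $r=u-p$. Then

$$
\int_{\mathbb R^N}\frac{|\nabla r(y+h)|^2}{|h|^{N+2\sigma}}\,dh=e(y),
\qquad
r(y+h)=\int_0^1\nabla r(y+th)\cdot h\,dt\quad\text{for a.e. }h.
$$

By Cauchy–Schwarz, the relation $2s=2\sigma+2$, and the substitution $z=th$,

$$
\int_{\mathbb R^N}\frac{r(y+h)^2}{|h|^{N+2s}}\,dh
\le\int_0^1\!\!\int_{\mathbb R^N}\frac{|\nabla r(y+th)|^2}{|h|^{N+2\sigma}}\,dh\,dt
=e(y)\int_0^1t^{2\sigma}\,dt\le e(y).
$$

Since $\rho+|y+h|\ge\max(1,|h|)$, the weight $w(y+h)$ is at most $|h|^{-N-2s}$ and at most $|h|^{-N-2\sigma}$. Hence $\|r\|_W^2\le2e(y)$, which gives (2).

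The norms $\|\cdot\|_W$ and $\|\cdot\|_{L^2(\Omega)}$ are equivalent on the finite-dimensional space $\mathcal P$, and $p=u-r$. Thus

$$
\|u\|_W\le\|r\|_W+C\|u-r\|_{L^2(\Omega)}\le C'\big(\|r\|_W+\|u\|_{L^2(\Omega)}\big),
$$

and (3) follows from (2). $\square$

*Proof of the theorem.* Since $\|v\|_{L^2(\Omega)}\le\|v\|_\mu$, (3) and (A2) give

$$
\|v\|_W+\|v\|_\mu\le C\,D(v)\qquad\text{for all }v\in V. \tag{5}
$$

**Step 1: $(V,a)$ is a Hilbert space.** We have $a(v,v)=\frac12c_{N,\sigma}D(v)^2$, so $a$ is an inner product on $V$ by (5).

Let $(v_k)\subset V$ be Cauchy for $D$. By (5) it converges in $W$ to some $v$. Along a subsequence, $v_{k_j}\to v$ and $\nabla v_{k_j}\to\nabla v$ almost everywhere. Fatou's lemma and (5) give

$$
D(v-v_k)+\|v-v_k\|_\mu\le C\liminf_{j\to\infty}D(v_{k_j}-v_k)\longrightarrow0\qquad(k\to\infty).
$$

Thus $v\in H$. Orthogonality to $\mathcal P$ is preserved under limits in $L^2(\mu)$, so $v\in V$, and $v_k\to v$ in $V$.

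**Step 2: solving on $V$.** By (3), $H\subset W$. Cauchy–Schwarz and the trace theorem show that $L$ is well defined on $H$, with

$$
|L(v)|\le\Big(\|f\|_{L^2(\Omega)}+\|g_1\|_{L^1(\Omega^c)}^{1/2}\Big)\|v\|_\mu+C\|g_2\|_{L^2(\partial\Omega)}\|v\|_W .
$$

By (5), $L$ is bounded on $V$. The Riesz theorem gives a unique $u_0\in V$ with $a(u_0,v)=L(v)$ for all $v\in V$.

**Step 3: conclusion.** Orthogonal projection onto $\mathcal P$ in $L^2(\mu)$ shows that $H=V+\mathcal P$. Write $u\in H$ as $u_1+p_1$, with $u_1\in V$ and $p_1\in\mathcal P$. The form $a$ vanishes when either argument is affine, so (1) says

$$
a(u_1,v)=L(v)+L(p)\qquad\text{for all }v\in V,\ p\in\mathcal P.
$$

This holds if and only if $L$ vanishes on $\mathcal P$ and $u_1=u_0$. Hence the set of weak solutions is $u_0+\mathcal P$ if $L$ vanishes on $\mathcal P$, and is empty otherwise. $\square$

## 4. A by-product: verifying the spectral hypothesis

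**Proposition.**

(i) *Let $q\ge1$ if $N=1$, $q>1$ if $N=2$, and $q\ge N/2$ if $N\ge3$. Suppose that $g_1$ is measurable and*

$$
|g_1(x)|\le A(1+|x|)^{-N-2s}+b(x)\qquad\text{on }\Omega^c,
$$

*where $A\ge0$ and $0\le b\in L^q(\mathbb R^N)$ has compact support. Then $g_1$ satisfies the condition in (A1), $H=E$, and $\lambda_1(g_1)>0$. In particular, (A2) holds.*

(ii) *Let $g_1(x)=(1+|x|)^{-\alpha}$, with $\alpha>N+2$ as (A1) requires. Then (A2) holds if and only if $\alpha\ge N+2s$.*

*Proof.* (i) The condition in (A1) holds because $s>1$ and $b$ is integrable with compact support. Let $B$ be a ball containing the support of $b$, and let $q'$ be the conjugate exponent of $q$. For the stated values of $q$, the classical Sobolev embedding $H^1(B)\hookrightarrow L^{2q'}(B)$ holds. By Hölder's inequality, for $u\in W$,

$$
\|u\|_\mu^2\le C\|u\|_W^2+\|b\|_{L^q}\|u\|_{L^{2q'}(B)}^2\le C'\|u\|_W^2 .
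$$

Since $E\subset W$, this gives $H=E$. If $v\in E$ is orthogonal to $\mathcal P$ in $L^2(\mu)$, take $p$ as in (2). Then

$$
\|v\|_\mu\le\|v-p\|_\mu\le C\|v-p\|_W\le C'D(v),
$$

so $\lambda_1(g_1)>0$.

(ii) Sufficiency follows from (i). For necessity, assume (A2) and fix a nonzero $\varphi\in C_c^\infty(\{1<|x|<2\})$. For $R\ge2\rho$ let $u_R(x)=\varphi(x/R)$. Its support is at distance at least $R/2$ from $\Omega$, so

$$
D(u_R)^2=2\int_\Omega\int_{R<|x|<2R}\frac{|\nabla u_R(x)|^2}{|x-y|^{N+2\sigma}}\,dx\,dy\le CR^{-2s},
\qquad
\|u_R\|_\mu^2\ge cR^{N-\alpha},
$$

with $c,C>0$ independent of $R$.

Write $u_R=v+p$ with $v\in V$ and $p\in\mathcal P$. On $\Omega$ we have $p=-v$, so equivalence of norms on $\mathcal P$ gives $\|p\|_\mu\le C\|p\|_{L^2(\Omega)}\le C\|v\|_\mu$. By (A2),

$$
\|u_R\|_\mu\le C\|v\|_\mu\le C'D(v)=C'D(u_R).
$$

Thus $R^{N-\alpha}\le CR^{-2s}$ for all large $R$, which forces $\alpha\ge N+2s$. $\square$
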